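\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{The Prym--Green conjecture at arbitrary level in even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sufficient condition for the Prym--Green conjecture in even genus $g$ that treats all levels $\ell\geq 3$ at once, together with a variant that includes level $2$. The condition is that an explicit linear space of square matrices of size $\binom{g-3}{g/2}$ contains an invertible member. We verify it by hand in genus $8$ and $10$. It follows that the conjecture holds at every level in these genera, apart from the known exception in genus $8$ and level $2$. The proof deforms a rational normal curve with $g$ secant lines and computes the obstructions to extending its syzygies as residues.
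\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\wt C\to C$ be an \'etale double cover of a smooth complex curve of genus $g$, given by a line bundle $\eta$ of order $2$. The Gauss map of the Abel--Prym curve of this cover factors through the Prym-canonical map
\[
|K_C\otimes\eta|\colon C\longrightarrow \PP^{g-2}.
\]
The same linear system is defined when $\eta$ has any order $\ell\geq 2$. Such pairs $(C,\eta)$ are called \emph{curves of level $\ell$}, and they form an irreducible moduli space $\calR_{g,\ell}$. The Prym--Green conjecture, due to Farkas and Ludwig for $\ell=2$ \cite{FL} and to Chiodo, Eisenbud, Farkas and Schreyer in general \cite{CEFS}, predicts the minimal free resolution of the image for a general pair. In even genus, which we always write as
\[
g=2n+6,
\]
it says that the resolution is pure, or equivalently that $K_{n+1,1}(C,K_C\otimes\eta)=0$.

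Farkas and Kemeny proved the conjecture in odd genus \cite{FK}. In even genus $g\geq 8$, the known positive cases come from computer calculations with a matrix of size $g\binom{g-3}{n}$, performed one level at a time. They cover small levels for $g\leq 18$ \cite{CEFS} and level $2$ for $20\leq g\leq 30$ \cite{PW}. The level does matter, since the conjecture is false at level $2$ in genus $8$ \cite{CFVV} and in genus $16$ \cite{Tr}.

In this paper we replace the infinitely many levels in a given genus by a single problem in linear algebra. Let $P_k$ be the space of polynomials in $x$ of degree at most $k$, and let $q$ be a general complex number. For $s\in P_{n+3}$, $u\in P_{n-1}$ and a parameter $p$, define two elements of $P_{2n+2}$ by
\begin{align*}
\alpha_p(s,u)&=\frac{1}{x}\Big(q^3(x-p)(qx-p)\,s(x)u(qx)-(x-qp)(x-q^2p)\,s(qx)u(x)\Big),\\
\beta_p(s,u)&=\frac{x-qp}{x}\Big(q^2(q^2x-p)\,s(x)u(qx)-(x-q^2p)\,s(qx)u(x)\Big).
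\end{align*}
There are unique linear maps $A_k,B_k\colon\Sym^nP_{n+3}\to\bigwedge^nP_{2n+2}$ such that
\begin{equation}\label{eq:operators}
\sum_{k=0}^{2n}p^kA_k(s^n)=\bigwedge_{i=0}^{n-1}\alpha_p(s,x^i),\qquad
\sum_{k=0}^{2n}p^kB_k(s^n)=\bigwedge_{i=0}^{n-1}\beta_p(s,x^i).
\end{equation}
Their source and target both have dimension $N=\binom{2n+3}{n}$. Our first result bounds the unexpected syzygies in terms of these maps.

\begin{maintheorem}[Section \ref{sec:proofA}]\label{main:reduction}
Let $(C,\eta)$ be a general curve of genus $g=2n+6\geq 8$ and level $\ell$. Let $M$ be any linear combination of the $A_k$ if $\ell=2$, or of the $A_k$ and the $B_k$ if $\ell\geq3$. Then
\[
\dim K_{n+1,1}(C,K_C\otimes\eta)\leq\dim\ker M.
\]
In particular, one invertible combination of the $A_k$ and $B_k$ proves the Prym--Green conjecture in genus $g$ at every level $\ell\geq 3$. One invertible combination of the $A_k$ proves it at every level $\ell\geq 2$.
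\end{maintheorem}

These matrices are smaller than the Koszul matrix by a factor of $g$. Moreover, $A_n$ and $B_n$ are block diagonal with respect to the degree in $x$. For $n\leq 2$ the blocks have size at most $3$, which leads to our second result.

\begin{maintheorem}[Propositions \ref{prop:eight} and \ref{prop:ten}]\label{main:cases}
The Prym--Green conjecture holds in genus $8$ at every level $\ell\geq3$, and in genus $10$ at every level $\ell\geq 2$.
\end{maintheorem}

Together with \cite{CFVV}, this decides the conjecture at all levels in these two genera. We stress that this falls short of the full conjecture. Theorem \ref{main:reduction} holds in every even genus $g\geq8$, but we have only found invertible combinations for $g=8$ and $g=10$.

The proof takes place at the boundary of the space of admissible covers. In their work on the tropical Abel--Prym map of free covers, Capobianco and Len \cite{CL} single out dilated covers as the next step towards understanding this boundary. We use covers in which every edge is dilated. There the limit of the embedded curve is a rational normal curve with $g$ secant lines, whatever the level. The level only affects the speeds at which the two nodes on each line are smoothed, and to first order these are the same for all $\ell\geq3$.

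We place the lines on a degenerate K3 surface, so that the limit curve has explicit syzygies, and we determine which of them extend to first order. Several ingredients are borrowed. The syzygies are the Grassmannian syzygies of \cite{Vo,vB}, and their number is controlled by the theorem of Aprodu, Farkas, Papadima, Raicu and Weyman on tangent developables \cite{AFPRW}. Similar degenerate K3 surfaces appear in \cite{ES}. Payne and Willwacher \cite{PW} also remove the syzygies of a special curve by deforming it. The new step is the closed formula for the obstruction in Proposition \ref{prop:obstruction}.

\subsection*{Open problems and future directions}
The main question left open is whether the span of the $A_k$ and $B_k$ contains an invertible map for every $n$. For a fixed $n$ this is a finite computation, and $B_n$ is a natural candidate. By \cite{CFVV,Tr} and Theorem \ref{main:reduction}, every combination of the $A_k$ alone is singular when $n=1$ or $n=5$. It would be interesting to find all the values of $n$ for which this happens.

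\section{Preliminaries}\label{sec:preliminaries}

We work over $\CC$, and fix $n\geq 1$, $g=2n+6$ and $r=g-2=2n+4$.

\subsection{Linear syzygies}
Let $L$ be a line bundle on a connected reduced projective scheme $X$, and put $V=H^0(X,L)$. Exactness of the Koszul complex of $\Sym V$ identifies $K_{n+1,1}(X,L)$ with the kernel of
\begin{equation}\label{eq:koszul}
\textstyle\bigwedge^nV\otimes\Sym^2V\longrightarrow\Big(\bigwedge^{n}V\otimes H^0(X,L^2)\Big)\oplus\Big(\bigwedge^{n-1}V\otimes\Sym^3V\Big).
\end{equation}
We refer to elements of this kernel simply as \emph{syzygies}. For $L=K_C\otimes\eta$ on a general curve of level $\ell$, the absence of nonzero syzygies is equivalent to the Prym--Green conjecture; see \cite[Section 4]{CEFS} and \cite[Lemma 2.1]{Tr}.

When $V$ consists of rational functions on $\PP^1$, a syzygy is a function $\gamma(x_1,\dots,x_n;y,z)$, alternating in the $x_j$ and symmetric in $y,z$. It satisfies
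\begin{equation}\label{eq:identities}
\gamma(\dots,x_n;y,y)=0,\qquad
\gamma(\dots,x_n;y,z)+\gamma(\dots,y;z,x_n)+\gamma(\dots,z;x_n,y)=0.
\end{equation}
We usually suppress the variables $x_j$ from the notation.

\begin{lemma}\label{lem:divisible}
A polynomial $\gamma$ with these symmetries that satisfies \eqref{eq:identities} is divisible by
\[
E(y,z)=(y-z)^2\prod_{j=1}^n(x_j-y)(x_j-z).
\]
\end{lemma}

\begin{proof}
A polynomial that is symmetric in $y,z$ and vanishes for $y=z$ is divisible by $(y-z)^2$. Putting $x_n=y$ in the second identity and using the first gives $2\gamma(\dots,y;y,z)=0$. The other factors follow by symmetry.
\end{proof}

We use semicontinuity in the following form.

\begin{lemma}\label{lem:firstorder}
Consider a flat family of connected nodal curves with a line bundle over $\CC[[\eps]]$. Suppose that the special fibre $(X,L)$ satisfies $H^1(L)=H^1(L^2)=0$. Then $\dim K_{n+1,1}$ of the generic fibre is at most the dimension of the space of syzygies of $(X,L)$ that extend modulo $\eps^2$.
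\end{lemma}

\begin{proof}
By cohomology and base change, \eqref{eq:koszul} is a map of free $\CC[[\eps]]$-modules compatible with restriction. Its kernel is a direct summand of the source. The reduction of the kernel modulo $\eps$ therefore has the generic dimension, and it consists of syzygies that extend.
\end{proof}

\subsection{Limits of level curves}\label{sec:limits}
Choose $2g$ distinct points $p_i,p_i'$ on $R=\PP^1$. Let $X$ be the nodal curve of genus $g$ obtained by attaching, for each $i$, a copy $\Lambda_i$ of $\PP^1$ at $p_i$ and $p_i'$. Let $L$ be a line bundle of degree $r$ on $R$ and degree $1$ on each $\Lambda_i$. The sequences
\[
0\to\bigoplus_i\calO_{\Lambda_i}(j-2)\to L^j\to\calO_R(jr)\to 0
\]
show that $H^0(X,L)=P_r$ and that $H^1(X,L^j)=0$ for $j\geq1$. Thus $|L|$ maps $R$ to a rational normal curve, and $\Lambda_i$ to its secant line through $p_i$ and $p_i'$.

Rescaling $\Lambda_i$ changes the $i$-th gluing parameter of $L$ by an arbitrary factor. Hence $L$ is unique up to automorphisms of $X$. For the same reason, any two extensions of $L$ to a first-order deformation of $X$ differ by an infinitesimal automorphism.

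We need the local description of the moduli space of limit roots, in the following special case. Let $Y$ be the stable model of $X$, and let $\delta_1,\dots,\delta_g$ be the coordinates on its deformation space that smooth its nodes.

\begin{theorem*}[{\cite{CCC}; see also \cite[Section 1]{CEFS}}]
Let $\ell\geq2$. After the base change $\delta_i=\tau_i^\ell$, the universal deformation of $Y$ has a nodal model with special fibre $X$, in which the nodes $p_i$ and $p_i'$ have smoothing parameters $\tau_i$ and $\tau_i^{\ell-1}$. This model carries a line bundle that has degree $1$ on each $\Lambda_i$ and order exactly $\ell$ on the smooth fibres.
\end{theorem*}

This is the universal deformation of a limit $\ell$-th root of $\calO_Y$ with weights $1$ and $\ell-1$ at every node. Tensoring the root with the relative dualising sheaf gives a deformation of $(X,L)$.

\begin{lemma}\label{lem:arcs}
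Let $\xi$ be a first-order deformation of $(X,L)$. Suppose either that $\xi$ smooths no node, or that $\ell\geq3$ and $\xi$ smooths none of the nodes $p_i'$. Then $\xi$ is the reduction of a family over $\CC[[\eps]]$ whose generic fibre is $(C,K_C\otimes\eta)$, with $(C,\eta)$ a smooth curve of level $\ell$.
\end{lemma}

\begin{proof}
In the family of the theorem, the tangent directions with all $d\tau_i=0$ move the points $p_i,p_i'$ on $R$. They give all the locally trivial deformations of $X$. If $\ell\geq3$, the direction $\partial/\partial\tau_i$ smooths $p_i$ and no other node to first order. So in both cases the deformation of $X$ underlying $\xi$ is induced by a tangent vector. The line bundles then agree up to an infinitesimal automorphism. Take an arc with this tangent vector along which no $\tau_i$ vanishes identically.
\end{proof}

\section{Syzygies of the limit curve}\label{sec:limitsyzygies}

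From now on we take $p_i'=qp_i$. Here $q$ is general, and the $3g$ numbers $p_i/q,\ p_i,\ qp_i$ are distinct and nonzero. In this section we bound the number of syzygies of $X$ and construct a supply of them.

\begin{lemma}\label{lem:dimension}
We have $\dim K_{n+1,1}(X,L)\leq N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:divisible}, a syzygy of the rational normal curve has the form $\gamma=EG$, where $G$ has degree at most $n+2$ in each of $y$ and $z$. It is a syzygy of $X$ exactly when $G(p_i,qp_i)=0$ for all $i$. Since $G(y,qy)$ has degree at most $2n+4<g$ in $y$, this means that $G(y,qy)=0$ identically.

These linear conditions depend polynomially on $q$, so it suffices to prove the bound for $q=1$. The condition $G(y,y)=0$ says that the quadrics appearing in $\gamma$ contain every tangent line of $R$. Its solutions are therefore the syzygies of the tangent developable surface $\mathcal T\subset\PP^r$.

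By \cite{AFPRW}, the surface $\mathcal T$ is arithmetically Gorenstein with $h$-vector $(1,2n+2,2n+2,1)$, and $K_{i,2}(\mathcal T)=0$ for $i<(r-2)/2=n+1$. So $K_{n+1,1}(\mathcal T)$ is the only nonzero Koszul group of total degree $n+2$. Its dimension is
\[
-\binom{2n+2}{n+2}+(2n+2)\binom{2n+2}{n+1}-(2n+2)\binom{2n+2}{n}+\binom{2n+2}{n-1}=\binom{2n+3}{n}.\qedhere
\]
\end{proof}

Put $H=P_{n+3}$. For $s,s'\in H$, the expression
\[
\omega_x(s,s')=\frac{s(x)s'(qx)-s(qx)s'(x)}{x}
\]
is a polynomial in $x$ of degree at most $r$. For each $x$ it defines a decomposable element $\omega_x\in\bigwedge^2H^*$.

\begin{definition}
For $s\in H$, let $\iota_s$ denote contraction with $s$, and set
\[
\gamma_{s^n}(x_1,\dots,x_n;y,z)=\iota_s\omega_{x_1}\wedge\dots\wedge\iota_s\omega_{x_n}\wedge\omega_y\wedge\omega_z\in{\textstyle\bigwedge^{n+4}}H^*\cong\CC.
\]
This is homogeneous of degree $n$ in $s$, so it extends to a linear map $f\mapsto\gamma_f$ on $\Sym^nH$.
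\end{definition}

To evaluate $\gamma_f$, we introduce the polynomial
\[
T_{y,z}(s,u)=\frac1x\Big(q^2(qx-y)(qx-z)\,s(x)u(qx)-(x-qy)(x-qz)\,s(qx)u(x)\Big),
\]
for $s\in H$ and $u\in P_{n-1}$. The terms of degree $0$ and $2n+4$ in the bracket cancel, so it lies in $P_{2n+2}$. Direct substitution gives
\begin{equation}\label{eq:specialise}
T_{p,qp}=\alpha_p,\qquad \frac{x-qp}{x-p}\,T_{p/q,\,qp}=\beta_p.
\end{equation}
Define $\Phi_{y,z}\colon\Sym^nH\to\bigwedge^nP_{2n+2}$ by $\Phi_{y,z}(s^n)=\bigwedge_{i=0}^{n-1}T_{y,z}(s,x^i)$. We view its values as alternating polynomials in $x_1,\dots,x_n$.

\begin{proposition}\label{prop:syzygies}
Each $\gamma_f$ is a syzygy of $X$. There is a nonzero constant $\kappa$, depending only on $q$ and $n$, such that
\begin{equation}\label{eq:gamma}
\gamma_f(y,z)=\kappa\,E(y,z)\,(z-qy)(qz-y)\,\Phi_{y,z}(f).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $f=s^n$. The first identity in \eqref{eq:identities} holds because $\omega_y\wedge\omega_y=0$. Since $\iota_s^2=0$, the sum in the second identity equals
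\[
\pm\,\iota_s\big(\iota_s\omega_{x_1}\wedge\dots\wedge\iota_s\omega_{x_{n-1}}\wedge\omega_{x_n}\wedge\omega_y\wedge\omega_z\big).
\]
This vanishes because the form in brackets has degree $n+5>\dim H$. So $\gamma_f$ is a syzygy of $R$.

The form $\omega_y\wedge\omega_z$ is $1/yz$ times the wedge product of the evaluations at $y,qy,z,qz$. Their common kernel is $\Pi\cdot P_{n-1}$, where $\Pi=(x-y)(x-qy)(x-z)(x-qz)$. We evaluate $\gamma_f$ on the basis $1,x,x^2,x^3,\Pi,x\Pi,\dots,x^{n-1}\Pi$ of $H$, which has determinant $1$. The first four vectors contribute a Vandermonde determinant divided by $yz$, namely
\[
q(q-1)^2(z-y)^2(z-qy)(qz-y).
\]
The remaining vectors contribute $\det\big(\omega_{x_j}(s,x^i\Pi)\big)$. Since
\[
\omega_x(s,u\Pi)=(x-y)(x-z)\,T_{y,z}(s,u),
\]
we obtain \eqref{eq:gamma}. In particular $\gamma_f(p_i,qp_i)=0$ for all $i$, so $\gamma_f$ is a syzygy of $X$.
\end{proof}

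\section{Deforming the limit curve}\label{sec:deform}

\subsection{A family of first-order deformations}
Fix $b,c\in\CC^g$, and work over $\CC[\eps]/(\eps^2)$. We construct a deformation $\xi(b,c)$ of $(X,L)$ in which $b_i$ moves the node $p_i'$ and $c_i$ smooths the node $p_i$.

Consider the closed curve in $\PP^1\times(\PP^1)^g$ given in affine coordinates by
\[
t_i(x-p_i)=\eps c_i\qquad(i=1,\dots,g).
\]
Its special fibre is $R$ with a line attached at each $p_i$. Glue the section $\{t_i=\infty\}$ to the section $\{x=p_i'\}$, where now $p_i'=qp_i+\eps b_i$. Before gluing, take the line bundle with a pole of order $r$ at $x=\infty$ and simple poles at the sections $t_i=\infty$. Its global sections are
\[
v=v_0(x)+\sum_i w_it_i,\qquad \deg v_0\leq r.
\]
We descend it to the glued curve by the conditions $w_i=v(p_i')$.

Away from the lines, a section $v$ is therefore a rational function of $x$ of degree at most $r$ at infinity. Its only other poles are at the $p_i$, with polar parts
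\begin{equation}\label{eq:polar}
\frac{\eps c_i\,v(p_i')}{x-p_i}.
\end{equation}
We write $\wt v$ for the function obtained by subtracting this polar part, when the index $i$ is understood.

\subsection{The obstruction}
Write $A(p)=\sum_kp^kA_k$ and $B(p)=\sum_kp^kB_k$.

\begin{proposition}\label{prop:obstruction}
There are nonzero constants $\lambda_i,\mu_i$, independent of $b$, $c$ and $f$, with the following property. If $\gamma_f$ extends to a syzygy of $\xi(b,c)$, then
\[
\sum_{i=1}^g\big(\lambda_ib_i\,A(p_i)+\mu_ic_i\,B(p_i)\big)(f)=0.
\]
\end{proposition}

\begin{proof}
Write the extension as a rational function $\gamma=\gamma_f+\eps\gamma'$. The function $\gamma'$ satisfies \eqref{eq:identities}. In each variable it has at most simple poles at the $p_i$, and degree at most $r$ at infinity. Clearing denominators in all the variables preserves \eqref{eq:identities}, so Lemma \ref{lem:divisible} applies. It shows that $\gamma'/E$ has no additional poles, and has degree at most $n+2$ in each of $y$ and $z$.

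Fix general values of $x_1,\dots,x_n$, and put
\[
h(y)=\frac{\gamma'(y,qy)}{E(y,qy)}.
\]
Then $h(y)=O(y^{2n+4})$ at infinity, and its finite poles lie among the points $p_i$ and $p_i/q$. We examine these in turn.

\smallskip
\emph{The points $p_i$.} Near $\Lambda_i$, every section has the form $\wt v(x)+t_i\,v(p_i')$ with $\wt v$ regular. The quadric $\gamma$ vanishes on the deformed curve. Expand its restriction in powers of $x-p_i$ and of $t_i$, using $t_i(x-p_i)=\eps c_i$. The coefficient of $t_i$ gives
\[
\wt\gamma(p_i,p_i')=0,
\]
where the polar part is removed in the first variable. Taking the coefficient of $\eps$, we find
\[
\wt{\gamma'}(p_i,qp_i)=-b_i\,\partial_z\gamma_f(p_i,qp_i).
\]
On the other hand, \eqref{eq:polar} gives
\[
\gamma'(y,qy)=\wt{\gamma'}(y,qy)+\frac{c_i\,\gamma_f(qp_i,qy)}{y-p_i}.
\]
The numerator of the last term has a double zero at $y=p_i$, by Lemma \ref{lem:divisible}. Hence $h$ is regular at $p_i$. By \eqref{eq:gamma} and \eqref{eq:specialise}, its value is
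\begin{equation}\label{eq:value}
h(p_i)=-\kappa\,(q^2-1)\,p_i\,b_i\,A(p_i)(f).
\end{equation}

\emph{The points $p_i/q$.} Applying \eqref{eq:polar} to the variable $z$, we see that $\gamma'(y,qy)$ has at most a simple pole here, with residue $q^{-1}c_i\gamma_f(p_i/q,qp_i)$. Moreover,
\[
\frac{E(p_i/q,\,qp_i)}{E(p_i/q,\,p_i)}=(q+1)^2\prod_{j=1}^n\frac{x_j-qp_i}{x_j-p_i}.
\]
By \eqref{eq:specialise}, the product on the right turns $\Phi_{p_i/q,\,qp_i}$ into $B(p_i)$. So \eqref{eq:gamma} yields
\begin{equation}\label{eq:residue}
\Res_{y=p_i/q}h=\kappa\,q^{-2}(q+1)^2(q-1)(q^3-1)\,p_i^2\,c_i\,B(p_i)(f).
\end{equation}

Finally, let $F(y)=\prod_{i}(y-p_i)$. It has degree $2n+6$, so the form $h\,dy/F$ is regular at infinity. The residue theorem gives
\[
\sum_{i=1}^g\left(\frac{h(p_i)}{F'(p_i)}+\frac{\Res_{y=p_i/q}h}{F(p_i/q)}\right)=0.
\]
Substituting \eqref{eq:value} and \eqref{eq:residue} gives the required relation, evaluated at the general point $(x_1,\dots,x_n)$. Its coefficients do not depend on this point, so it holds in $\bigwedge^nP_{2n+2}$.
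\end{proof}

\subsection{Proof of Theorem \ref{main:reduction}}\label{sec:proofA}
The maps $A(p)$ and $B(p)$ have degree at most $2n$ in $p$, and there are $2n+6$ points $p_i$. By interpolation, we can choose $b$ and $c$ such that
\[
M=\sum_{i=1}^g\big(\lambda_ib_i\,A(p_i)+\mu_ic_i\,B(p_i)\big).
\]
When $\ell=2$ we can take $c=0$.

Let $W\subseteq\Sym^nH$ be a complement of $\ker M$. By Proposition \ref{prop:obstruction}, the syzygy $\gamma_f$ does not extend to $\xi(b,c)$ for any nonzero $f\in W$. In particular it is nonzero. So $W$ embeds in $K_{n+1,1}(X,L)$, and meets the subspace of extendable syzygies trivially. By Lemma \ref{lem:dimension}, that subspace has dimension at most $N-\dim W=\dim\ker M$.

The deformation $\xi(b,c)$ smooths none of the nodes $p_i'$, and it smooths no node at all if $c=0$. Lemmas \ref{lem:arcs} and \ref{lem:firstorder} therefore give a smooth curve of level $\ell$ with $\dim K_{n+1,1}\leq\dim\ker M$. The same bound holds at a general point of $\calR_{g,\ell}$, by semicontinuity and irreducibility. \qed

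\section{Genus eight and genus ten}\label{sec:cases}

In this final section we prove Theorem \ref{main:cases}.

\subsection{Genus eight}
Here $n=1$, and the maps \eqref{eq:operators} are endomorphisms of $P_4$.

\begin{proposition}\label{prop:eight}
The Prym--Green conjecture holds in genus $8$ at every level $\ell\geq3$.
\end{proposition}

\begin{proof}
For $0\leq a\leq4$ we have
\[
\beta_p(x^a,1)=x^{a-1}(x-qp)\big((q^4-q^a)x-q^2(1-q^a)p\big).
\]
Taking the coefficient of $p$ gives
\[
B_1(x^a)=-q(q+1)(q^3-q^2+q-q^a)\,x^a.
\]
None of these five polynomials in $q$ is zero. So $B_1$ is invertible, and Theorem \ref{main:reduction} applies.
\end{proof}

\begin{remark}
In the same way, $A_1(x^a)=q(q+1)(q^a-q^2)x^a$, so $\ker A_1$ is spanned by $x^2$. At level $2$, Theorem \ref{main:reduction} therefore allows at most one syzygy. By \cite{CFVV}, this bound is attained.
\end{remark}

\subsection{Genus ten}
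Here $n=2$, and we use the map $A_2\colon\Sym^2P_5\to\bigwedge^2P_6$, of size $21$.

\begin{proposition}\label{prop:ten}
The Prym--Green conjecture holds in genus $10$ at every level $\ell\geq2$.
\end{proposition}

\begin{proof}
By Theorem \ref{main:reduction}, it suffices to show that $A_2$ is invertible for general $q$. The quotient $\alpha_p/(q-1)$ is polynomial in $q$. At $q=1$ it equals
\[
(s,u)\longmapsto(x-p)^2(su'-s'u)+4(x-p)su,
\]
which sends $(x^a,x^i)$ to
\[
(i-a+4)x^{a+i+1}-2p(i-a+2)x^{a+i}+p^2(i-a)x^{a+i-1}.
\]
We show that the resulting specialisation of $A_2/(q-1)^2$ is invertible.

Write $e_{i,j}=x^i\wedge x^j$. The specialised map sends $\big(\sum_a s_ax^a\big)^2$ to $\sum_{a,b}s_as_b\,\nu(a,b)$, where
\[
\nu(a,b)=(4-a)(1-b)\,e_{a+1,b}+4(2-a)(3-b)\,e_{a,b+1}-a(5-b)\,e_{a-1,b+2}.
\]
We need the vectors $\nu(a,a)$ and $\nu(a,b)+\nu(b,a)$, for $a<b$, to be independent. Those with $a+b=w$ lie in the span of the $e_{i,j}$ with $i+j=w+1$, so we may treat each $w$ separately. The substitution $e_{i,j}\mapsto e_{6-i,6-j}$ takes $\nu(a,b)$ to $-\nu(5-b,5-a)$. It exchanges $w$ with $10-w$, so we may also assume that $w\leq5$. The six blocks are as follows.
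\[
\begin{array}{c|c|c|c|c}
w&\text{rows }(a,b)&\text{columns}&\text{matrix}&\det\\ \hline
0&(0,0)&e_{0,1}&(20)&20\\[2pt]
1&(0,1)&e_{0,2}&(8)&8\\[2pt]
2&(0,2),(1,1)&e_{0,3},e_{1,2}&\begin{pmatrix}6&-14\\-4&8\end{pmatrix}&-8\\[10pt]
3&(0,3),(1,2)&e_{0,4},e_{1,3}&\begin{pmatrix}-1&4\\-3&-4\end{pmatrix}&16\\[10pt]
4&(0,4),(1,3),(2,2)&e_{0,5},e_{1,4},e_{2,3}&\begin{pmatrix}-8&12&20\\-2&0&-10\\0&-6&2\end{pmatrix}&768\\[16pt]
5&(0,5),(1,4),(2,3)&e_{0,6},e_{1,5},e_{2,4}&\begin{pmatrix}-15&20&25\\-1&-4&7\\0&-4&-8\end{pmatrix}&-960
\end{array}
\]
All the determinants are nonzero, which completes the proof.
\end{proof}

\begin{thebibliography}{AFPRW19}

\bibitem[AFPRW19]{AFPRW} M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu, and J.~Weyman. Koszul modules and Green's conjecture. \emph{Invent. Math.} 218 (2019).

\bibitem[vB01]{vB} H.-C.~von Bothmer. Geometric syzygies of canonical curves of even genus lying on a K3-surface. arXiv:math/0108078.

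\bibitem[CL24]{CL} G.~Capobianco and Y.~Len. The tropical Abel--Prym map. arXiv:2412.06971.

\bibitem[CCC07]{CCC} L.~Caporaso, C.~Casagrande, and M.~Cornalba. Moduli of roots of line bundles on curves. \emph{Trans. Amer. Math. Soc.} 359 (2007).

\bibitem[CEFS13]{CEFS} A.~Chiodo, D.~Eisenbud, G.~Farkas, and F.-O.~Schreyer. Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$. \emph{Invent. Math.} 194 (2013).

\bibitem[CFVV17]{CFVV} E.~Colombo, G.~Farkas, A.~Verra, and C.~Voisin. Syzygies of Prym and paracanonical curves of genus 8. \emph{\'Epijournal G\'eom. Alg\'ebrique} 1 (2017).

\bibitem[ES19]{ES} D.~Eisenbud and F.-O.~Schreyer. Equations and syzygies of K3 carpets and unions of scrolls. \emph{Acta Math. Vietnam.} 44 (2019).

\bibitem[FK18]{FK} G.~Farkas and M.~Kemeny. The resolution of paracanonical curves of odd genus. \emph{Geom. Topol.} 22 (2018).

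\bibitem[FL10]{FL} G.~Farkas and K.~Ludwig. The Kodaira dimension of the moduli space of Prym varieties. \emph{J. Eur. Math. Soc.} 12 (2010).

\bibitem[PW26]{PW} S.~Payne and T.~Willwacher. The Prym--Green conjecture in even genera up to 30. arXiv:2610.05646.

\bibitem[Tru26]{Tr} H.~L.~Truong. On the Prym--Green conjecture in genus 16. arXiv:2612.22283.

\bibitem[Voi02]{Vo} C.~Voisin. Green's generic syzygy conjecture for curves of even genus lying on a K3 surface. \emph{J. Eur. Math. Soc.} 4 (2002).

\end{thebibliography}

\end{document}
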